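\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Fuglede's conjecture for three unit squares]{A short proof of
Fuglede's conjecture for unions of three unit squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Fan, Kolountzakis and Lai recently proved Fuglede's conjecture for
unions of three non-overlapping unit squares in the plane, and for unions of
two axis-parallel unit cubes in any dimension, by extending Keller's theorem
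to weak tilings. We give short elementary proofs of these results. They rest
on one observation: a measure that gives the same mass to every translate of
the half-open unit cube gives that mass to every product of transversals of
$\Z$ in $\R$. The argument also shows that a weak tile made of three unit
squares is a tile and a spectral set, even when the squares are not assumed
to be parallel.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Om\subset\R^d$ be a bounded measurable set of positive measure, and
write $e(t)=e^{2\pi it}$. The set $\Om$ is \textbf{spectral} if $L^2(\Om)$
has an orthogonal basis $\{e(\lambda\cdot x)\}_{\lambda\in\Lambda}$ with
$\Lambda\subset\R^d$. It is a \textbf{tile} if some countable family of its
translates covers almost every point of $\R^d$ exactly once.

Fuglede~\cite{Fug} conjectured that these two properties are equivalent. The
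first counterexample is due to Tao~\cite{Tao}, and Zhang~\cite{Zhang} has
recently shown that both implications fail already in the plane. On the
positive side, the conjecture holds for unions of two intervals~\cite{Laba},
for unions of three intervals~\cite{BKKM,Shi}, and for convex
bodies~\cite{LM}.

The last result introduced a notion that contains both properties. We call
$\Om$ a \textbf{weak tile} if there is a positive, locally finite Borel
measure $\mu$ such that
\[
\one_\Om*(\delta_0+\mu)=1\quad\text{a.e.}
\]
A tile is a weak tile, since its translation set may be taken to contain $0$.
For spectral sets we have the following theorem of Lev and Matolcsi, which is
the only non-textbook result that we use.

\begin{theorem}[{\cite[Theorem~1.5]{LM}}]\label{th-LM}
Every bounded measurable spectral set in $\R^d$ is a weak tile.
\end{theorem}

\subsection{Main Results.}
Chen, Fan, Kolountzakis and Lai~\cite{CFKL} used weak tiling to prove
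Fuglede's conjecture for three unit squares. Our purpose is to give a simpler
proof of this theorem (Theorem~\ref{th-main} below) and of the results on
cubes that lead to it. Throughout, $Q=[0,1)^d$, $\Z^*=\Z\setminus\{0\}$, and
\[
\cL=\{x\in\R^d:\ x_i\in\Z^*\text{ for at least one }i\}.
\]
Two sets are \textbf{non-overlapping} if their intersection has measure zero.

We begin with two results valid in all dimensions. The first is
\cite[Theorem~1.2]{CFKL}. For proper tilings it is due to
Keller~\cite{Keller}.

\begin{theorem}[Keller's theorem for weak tiling]\label{th-Keller}
If $\mu$ is a positive, locally finite measure on $\R^d$ and
$\one_Q*(\delta_0+\mu)=1$ a.e., then $\supp(\mu)\subset\cL$.
\end{theorem}

\begin{theorem}\label{th-nonparallel}
Let $d\ge2$, and let $P\subset\R^d$ be a bounded Borel set of positive
measure that does not overlap $Q$. Suppose that $\partial P$ meets each
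hyperplane $\{x_i=c\}$, $1\le i\le d$, $c\in\R$, in a set of
$(d-1)$-dimensional measure zero. Then $Q\cup P$ is not a weak tile.
\end{theorem}

The hypothesis on $\partial P$ holds for a finite union of convex polytopes
with no facet perpendicular to a coordinate axis. For such $P$, it was shown
in \cite[Theorem~1.3]{CFKL} that $Q\cup P$ is not spectral. By
Theorem~\ref{th-LM}, our conclusion implies this.

\medskip
\noindent\textbf{(i) Axis-parallel cubes.}
The next two statements are \cite[Theorems~1.4 and~1.5]{CFKL}.

\begin{theorem}\label{th-two}
Let $\Om=Q\cup(Q+a)\subset\R^d$, where the two cubes do not overlap. Each of
the properties of being a weak tile, a tile, and a spectral set holds for
$\Om$ exactly when $a\in\cL$.
\end{theorem}

\begin{theorem}\label{th-three}
Let $d=1$ or $2$. A weak tile in $\R^d$ that consists of three pairwise
non-overlapping translates of $Q$ is both a tile and a spectral set.
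\end{theorem}

Theorem~\ref{th-criterion} gives an explicit criterion that decides when
three such squares form a weak tile.

\medskip
\noindent\textbf{(ii) Non-axis-parallel cubes.}
The main theorem allows the squares to be rotated independently.

\begin{theorem}\label{th-main}
Let $\Om\subset\R^2$ be a union of two or three pairwise non-overlapping unit
squares in arbitrary position. The following are equivalent.
\begin{enumerate}[label=(\arabic*),font=\normalfont]
\item $\Om$ is a weak tile.
\item $\Om$ is a tile.
\item $\Om$ is a spectral set.
\end{enumerate}
\end{theorem}

The equivalence of (2) and (3) is \cite[Corollary~1.8 and
Theorem~1.10]{CFKL}. There, (1) is shown to be equivalent to them only for
parallel squares.

We now compare the proofs. In \cite{CFKL}, Keller's theorem is obtained from
Fourier transforms of tempered distributions, following
Kolountzakis~\cite{Kol00}. Non-parallel squares are excluded by Fourier
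asymptotics and weak limits of spectra, following Greenfeld and
Lev~\cite{GL17,GL20}, and by a separate geometric argument for tilings.
Parallel squares are transferred to $\R\times\Z$ by a reduction theorem, whose
spectral part relies on a theorem about product measures, and are then treated
case by case.

Here Theorems~\ref{th-Keller} and~\ref{th-nonparallel} both come from the
elementary Lemma~\ref{lem-box}. For parallel squares we stay in the plane and
neither use nor reprove the reduction theorem. We keep the propagation rule
of \cite[Lemmas~5.3 and~5.4]{CFKL}, with a proof included. The subsequent
tracking of atoms from layer to layer is replaced by evaluating one integral
in two ways. A single lemma then supplies all the tilings and spectra.

The paper is arranged as follows. Sections~\ref{S2}, \ref{S3} and~\ref{S4}
contain the proofs of Theorems~\ref{th-Keller}, \ref{th-nonparallel}
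and~\ref{th-two}, respectively. Section~\ref{S5} classifies the weak tiles
made of three parallel squares, and Section~\ref{S6} deduces
Theorems~\ref{th-three} and~\ref{th-main}.

\section{Keller's criterion through transversals}\label{S2}

\subsection{Measures and transversals.}
By Fubini's theorem, changing $\Om$ on a null set does not affect weak
tiling, so we work with Borel sets and half-open cubes. It is convenient to
reflect the measure. With $\nu(E)=(\delta_0+\mu)(-E)$, we see that $\Om$ is a
weak tile if and only if some locally finite measure $\nu$ satisfies
\begin{equation}\label{eq-W}
\nu\ge\delta_0,\qquad \nu(\Om+x)=1\quad\text{for a.e. }x.
\end{equation}

A \emph{transversal} is a bounded Borel subset of $\R$ containing exactly one
point of each coset of $\Z$. Every interval $[x,x+1)$ is a transversal.

\begin{lemma}\label{lem-box}
Let $\sigma$ be a difference of two positive, locally finite measures on
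$\R^m$, and suppose that $\sigma([0,1)^m+x)=c$ for a.e.\ $x$. Then
\[
\sigma(B_1\times\dots\times B_m)=c
\]
for all transversals $B_1,\dots,B_m$. If $m=1$, then $\sigma$ is also
$1$-periodic.
\end{lemma}

\begin{proof}
As $y\to x$ with $y_i<x_i$ for all $i$, the indicator of $[0,1)^m+y$ tends
pointwise to that of $[0,1)^m+x$. By dominated convergence, the hypothesis
therefore holds for every $x$.

Let $m=1$. For $x<y$, splitting $[x,y+1)$ at $y$ and at $x+1$ gives
\[
\sigma([x,y))+c=c+\sigma([x+1,y+1)),
\]
so $\sigma$ is $1$-periodic. If $B$ is a transversal, the sets
$(B-n)\cap[0,1)$, $n\in\Z$, form a finite partition of $[0,1)$. Hence
$\sigma(B)=c$.

For general $m$, start with products of unit intervals and replace the
factors by transversals one at a time. At each step, apply the case $m=1$ to
the measure on $\R$ obtained by fixing the other $m-1$ factors.
\end{proof}

This is a version for measures of the classical device of sliding the layers
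of a cube tiling. For proper tilings the conclusion is contained in
\cite[Theorem~2]{LP}. The periodicity for positive measures is
\cite[Proposition~2.3]{CFKL}.

\subsection{Keller's theorem and unions of cubes.}

\begin{proof}[Proof of Theorem~\ref{th-Keller}]
Since $\cL=-\cL$, it suffices to show that
\begin{equation}\label{eq-K}
\supp(\nu-\delta_0)\subset\cL\quad
\text{whenever $\nu$ satisfies \eqref{eq-W} with $\Om=Q$.}
\end{equation}
Let $t\notin\cL$. For each $i$, choose an open interval $J_i\ni t_i$ of length
less than $1$ that contains no nonzero integer. The points of $J_i\cup\{0\}$
lie in distinct cosets of $\Z$. Adding the points of $[0,1)$ that represent
the missing cosets, we obtain a transversal $B_i$. By Lemma~\ref{lem-box},
\[
1=\nu(B_1\times\dots\times B_d)\ge
1+(\nu-\delta_0)(J_1\times\dots\times J_d).
\]
Thus $\nu-\delta_0$ vanishes on a neighborhood of $t$.
\end{proof}

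The following consequence is drawn as in \cite[Section~4]{CFKL}.

\begin{corollary}\label{cor-diff}
Let $\Om=Q+A$ be a finite union of pairwise non-overlapping cubes, and let
$\nu$ satisfy \eqref{eq-W}. Then the measure
\[
\rho(E)=\sum_{a\in A}\nu(E+a)
\]
satisfies $\rho(Q+x)=1$ for every $x$. Moreover, $a-a'\in\cL$ for all
distinct $a,a'\in A$.
\end{corollary}

\begin{proof}
We have $\rho(Q+x)=\nu(\Om+x)=1$ for a.e.\ $x$, and hence for every $x$ by
Lemma~\ref{lem-box}. The measure $E\mapsto\rho(E-a)$ has the same property
and dominates $\delta_0+\delta_{a-a'}$. Now apply \eqref{eq-K} to it.
\end{proof}

\section{Non-parallel sets are not weak tiles}\label{S3}

When a facet of $Q$ crosses a hyperplane that carries mass, the function
$\nu(Q+x)$ may jump. The set $P$ cannot compensate, so the opposite facet
must. Cancellation between parallel facets is a familiar theme in tiling; for
weak tilings, see the equidecomposability theorem in~\cite{KLM}.

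\begin{proof}[Proof of Theorem~\ref{th-nonparallel}]
Suppose that $\nu\ge\delta_0$ is locally finite and that
\begin{equation}\label{eq-QP}
\nu(Q+x)+\nu(P+x)=1\quad\text{for a.e. }x.
\end{equation}
Put $Q'=[0,1)^{d-1}$ and fix $n\in\Z$. By Fubini's theorem and the hypothesis
on $\partial P$, for a.e.\ $z\in\R^{d-1}$ both of the sets
$\partial P+(n,z)$ and $\R\times(\partial Q'+z)$ are $\nu$-null.

Fix such a $z$, and let $x\to(n,z)$ through points at which \eqref{eq-QP}
holds, first with $x_1<n$ and then with $x_1>n$. By dominated convergence,
$\nu(P+x)$ tends to $\nu(P+(n,z))$ both times, while $\nu(Q+x)$ tends to
\[
\nu\bigl([n,n+1)\times(Q'+z)\bigr)\quad\text{and}\quad
\nu\bigl((n,n+1]\times(Q'+z)\bigr),
\]
respectively. By \eqref{eq-QP} these two limits are equal. Therefore
\[
\nu\bigl(\{n\}\times(Q'+z)\bigr)=\nu\bigl(\{n+1\}\times(Q'+z)\bigr)
\quad\text{for a.e. }z.
\]
Apply Lemma~\ref{lem-box}, with $c=0$, to
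$\sigma(E)=\nu(\{n\}\times E)-\nu(\{n+1\}\times E)$. It shows that, for any
transversals $B_2,\dots,B_d$, the mass
$\nu(\{n\}\times B_2\times\dots\times B_d)$ does not depend on $n\in\Z$.

A transversal $B$ contains exactly one integer. Let $B^0$ be the transversal
obtained by replacing that integer with $0$. We have just proved that the
mass of $B_1\times\dots\times B_d$ is unchanged when $B_1$ is replaced by
$B_1^0$, and the same argument applies in every coordinate. Taking
$B_i=[x_i,x_i+1)$, we obtain
\[
\nu(Q+x)=\nu(B_1^0\times\dots\times B_d^0)\ge\nu(\{0\})\ge1
\quad\text{for every }x.
\]
But $\nu(P+x)\ge1$ for every $x$ in the set $-P$, which has positive measure.
This contradicts \eqref{eq-QP}.
\end{proof}

\section{Tilings, spectra, and unions of two cubes}\label{S4}

All our tilings and spectra come from the next lemma, which is a standard
extension of the lattice case in~\cite{Fug}. The decomposition into fibers
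over a lattice is used in \cite{Kol15}, and tilings are pulled back through
homomorphisms in~\cite{KM}.

\begin{lemma}\label{lem-suff}
Let $\Gamma\subset\R^d$ be a lattice with fundamental domain $Q$, let
$\gamma\in\R^d$, and let $\Om$ be a bounded Borel set. Suppose that each coset
of $\Gamma$ meets $\Om$ in exactly $n\ge1$ points, which can be labeled
$y_0,\dots,y_{n-1}$ so that
\[
\gamma\cdot(y_k-y_0)\equiv k/n\pmod1 .
\]
Then $\Om$ is both a tile and a spectral set.
\end{lemma}

\begin{proof}
Let $T=\{t\in\Gamma:\gamma\cdot t\in[0,1/n)+\Z\}$. Given $x\in\R^d$, let
$y_0,\dots,y_{n-1}$ be the points of $\Om\cap(x+\Gamma)$. The $n$ numbers
$\gamma\cdot(x-y_k)$ are equally spaced modulo $1$, so exactly one of the
vectors $x-y_k$ lies in $T$. Hence $\Om+T$ is a tiling.

Let $\Gamma^*$ be the dual lattice. For $F\in L^2(\Om)$, $0\le j<n$ and
$x\in Q$, put
\[
F_j(x)=\sum_{y\in\Om\cap(x+\Gamma)}F(y)\,e(-j\gamma\cdot y).
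\]
Parseval's identity on $\Z/n\Z$ gives
$\sum_j|F_j(x)|^2=n\sum_{y\in\Om\cap(x+\Gamma)}|F(y)|^2$. For
$\lambda\in\Gamma^*$, the integral of $F(y)e(-(\lambda+j\gamma)\cdot y)$ over
$\Om$ is the $\lambda$-th Fourier coefficient of $F_j$ on $\R^d/\Gamma$.
Consequently,
\[
\sum_{j=0}^{n-1}\sum_{\lambda\in\Gamma^*}
\Bigl|\int_\Om F(y)\,e(-(\lambda+j\gamma)\cdot y)\,dy\Bigr|^2
=\sum_{j=0}^{n-1}\int_Q|F_j|^2=n\int_\Om|F|^2 .
\]
Since $\Om$ has measure $n$, the functions
$n^{-1/2}e((\lambda+j\gamma)\cdot y)$ are unit vectors satisfying Parseval's
identity. They therefore form an orthonormal basis of $L^2(\Om)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-two}]
Tiles and spectral sets are weak tiles, and a weak tile has $a\in\cL$ by
Corollary~\ref{cor-diff}. Conversely, suppose that $a_1=m\in\Z^*$, say. Each
coset of $\Z^d$ has one point in $Q$ and one in $Q+a$, and their first
coordinates differ by $m$. Lemma~\ref{lem-suff} applies with $\Gamma=\Z^d$,
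$n=2$ and $\gamma=(\frac1{2m},0,\dots,0)$.
\end{proof}

\section{Weak tilings by three parallel squares}\label{S5}

Suppose that a weak tile in $\R^2$ consists of three non-overlapping
translates of $Q$. After a translation it is $\Om=Q+\{0,u,v\}$, and
$u,v,u-v\in\cL$ by Corollary~\ref{cor-diff}. Two of these three vectors have a
nonzero integer in the same coordinate, which we may take to be the first.
The first coordinates of $u$ and $v$ are then integers, not both zero. Thus
\begin{equation}\label{eq-form}
\Om=Q+\{0,u,v\},\qquad u=(gp,\alpha),\quad v=(gq,\beta),
\end{equation}
where $g$ is a positive integer, $p,q$ are coprime integers, and
$\alpha,\beta\in\R$. Put
\[
\Delta=q\alpha-p\beta .
\]
The following criterion combines the cases of \cite[Theorem~7.1]{CFKL} into
one statement in the plane.

\begin{theorem}\label{th-criterion}
Let $\Om$ be as in \eqref{eq-form}, with non-overlapping squares. If $\Om$ is
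a weak tile, then
\begin{equation}\label{eq-crit}
3\mid p+q\qquad\text{or}\qquad\Delta\in\Z^* .
\end{equation}
Conversely, if \eqref{eq-crit} holds, then $\Om$ is both a tile and a
spectral set.
\end{theorem}

\begin{proof}[Proof of necessity]
Let $\nu$ satisfy \eqref{eq-W}, and assume that $3\nmid p+q$. Set
\[
f(x)=\nu(Q+x),\qquad \rho(E)=\nu(E)+\nu(E+u)+\nu(E+v).
\]
By Corollary~\ref{cor-diff},
\begin{equation}\label{eq-f}
f(x)+f(x+u)+f(x+v)=\rho(Q+x)=1\quad\text{for every }x\in\R^2 .
\end{equation}
Since $f\ge0$ and $\nu\ge\delta_0$, we have $f(0)=1$ and $f(u)=0$, and $\rho$
coincides with $\delta_0$ on $Q$.

\smallskip
\noindent\emph{Step 1: propagation.}
Suppose that $f(x)=1$, and let $w,w',w''$ be $0,u,v$ in any order. Equation
\eqref{eq-f} at $x-w'$ and at $x-w''$ gives
\[
f(x+w-w')=f(x+w-w'')=0.
\]
The same equation at $x+w-w'-w''$ then gives $f(x+2w-w'-w'')=1$. So the set
$\{f=1\}$ is closed under adding $-u-v$, $2u-v$ and $2v-u$. These three
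vectors sum to zero, and hence $f=1$ on the whole group they generate, namely
\[
H=\Z(u+v)+3\Z u .
\]
As $\gcd(p+q,3p)=1$, the first coordinates of the points of $H$ fill all of
$g\Z$.

\smallskip
\noindent\emph{Step 2: $\Delta\neq0$.}
If $\Delta=0$, then $u$, $v$ and $H$ lie on one non-vertical line. The point
of $H$ with first coordinate $gp$ must then be $u$, contrary to $f(u)=0$.

\smallskip
\noindent\emph{Step 3: $\Delta\in\Z$.}
For fixed $x_1$, the measure $E\mapsto\rho([x_1,x_1+1)\times E)$ is
$1$-periodic by Lemma~\ref{lem-box}. Therefore the integral
\[
\varphi(x_1)=\int_{Q+x}e(t_2)\,d\rho(t)
\]
does not depend on $x_2$. Note that $\varphi(0)=1$.

Let $h\in H$ and $w\in\{0,u,v\}$. On the square $Q+h-w$, the measure $\rho$
has mass $1$, and its summand $E\mapsto\nu(E+w)$ already has mass $f(h)=1$.
The two measures thus coincide on this square, and
\[
\varphi(h_1-w_1)=e(-w_2)\int_{Q+h}e(t_2)\,d\nu(t).
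\]
Taking $w=0$ shows that the last integral is $\varphi(h_1)$. Since $h_1$ runs
through $g\Z$, the choices $w=u$ and $w=v$ give
\[
\varphi(j-gp)=e(-\alpha)\varphi(j),\qquad
\varphi(j-gq)=e(-\beta)\varphi(j)\qquad\text{for all }j\in g\Z .
\]
Iterating each relation from $j=0$, forwards or backwards, we find
\[
e(-q\alpha)=\varphi(-gpq)=e(-p\beta).
\]
Hence $\Delta\in\Z$.
\end{proof}

\begin{proof}[Proof of sufficiency]
We apply Lemma~\ref{lem-suff} with $n=3$.

Suppose that $3\mid p+q$. Being coprime, $p$ and $q$ are congruent to $1$ and
$2$ modulo $3$ in some order. Each coset of $\Z^2$ has one point in each of
the three squares, with first coordinates of the form $y$, $y+gp$, $y+gq$. So
we may take $\Gamma=\Z^2$ and $\gamma=(\frac1{3g},0)$.

Suppose that $\Delta\in\Z^*$, and choose integers $r,s$ with $qr-ps=\Delta$.
Then $q(\alpha-r)=p(\beta-s)$, so $(\alpha-r,\beta-s)=\theta(gp,gq)$ for some
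$\theta\in\R$. The lattice
\[
\Gamma=\Z(1,\theta)+\Z(0,1)
\]
contains $u$ and $v$ and has $Q$ as a fundamental domain. Each of its cosets
therefore meets $\Om$ in a set $\{y,y+u,y+v\}$ with $y\in Q$. Since
$\det(u,v)=-g\Delta\ne0$, we can choose $\gamma$ with $\gamma\cdot u=1/3$ and
$\gamma\cdot v=2/3$.
\end{proof}

\section{Fuglede's conjecture for three unit squares}\label{S6}

\begin{proof}[Proof of Theorem~\ref{th-three}]
For $d=2$, bring the set to the form \eqref{eq-form} and apply
Theorem~\ref{th-criterion}.

For $d=1$, Corollary~\ref{cor-diff} allows us to assume that
$\Om=[0,1)+\{0,gp,gq\}$, with $g,p,q$ as before. If $\nu$ satisfies
\eqref{eq-W} for $\Om$, then $\nu\times\sum_{k\in\Z}\delta_k$ satisfies it for
$\Om\times[0,1)$. This set has the form \eqref{eq-form} with $\Delta=0$, so
$3\mid p+q$ by Theorem~\ref{th-criterion}. Now Lemma~\ref{lem-suff} applies to
$\Om$ with $\Gamma=\Z$, $n=3$ and $\gamma=\frac1{3g}$.
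\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Both (2) and (3) imply (1), the latter by Theorem~\ref{th-LM}. Assume (1), and
note that all three properties are invariant under rigid motions.

If the squares are not all parallel, then, as there are at most three of them,
one is parallel to none of the others. Move this square to $Q$. The others
have no horizontal or vertical side, so Theorem~\ref{th-nonparallel}
contradicts (1). Hence the squares are parallel, and after a rotation they are
translates of $Q$. Theorem~\ref{th-two} for two squares, and
Theorem~\ref{th-three} for three, now give (2) and (3).
\end{proof}

\noindent\textbf{Disclosure of AI use.}
This paper, including its proofs, was written by an AI model.

\end{document}
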